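\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[df]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Decay for non--convex Hamilton--Jacobi equations]{On the decay of periodic viscosity solutions\\ of non--convex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic solutions of $\partial_t u+H(Du)=0$ are known to flatten as $t\to+\infty$, in dimension one or for convex $H$, exactly when $H$ is not affine near the origin on any rational line. We show that this criterion is false in general. We prove decay in every dimension, with no convexity, under an arithmetic condition on the Hessian of $H$ at the origin, which is optimal up to dimension three. In dimension two we determine all the real analytic Hamiltonians for which decay holds.
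\end{abstract}

\maketitle

\section*{Introduction}

The simplest evolutionary Hamilton--Jacobi equation on the torus $\T^d=\R^d/\Z^d$ is
\begin{equation}\label{intro eq}\tag{HJ}
\partial_t u+H(Du)=0\qquad\hbox{in $(0,+\infty)\times\T^d$},
\end{equation}
where $H:\R^d\to\R$ is continuous. By comparison, the oscillation $\max u(t,\cdot)-\min u(t,\cdot)$ of a viscosity solution does not increase with time. We call $H$ {\em decaying} if it tends to $0$ for every continuous initial datum. In that case $u(t,\cdot)+tH(0)$ converges uniformly to a constant. Applied to $H(P+\cdot)$, this notion describes the asymptotic stability of the plane solution of slope $P$ under periodic perturbations.

Which Hamiltonians are decaying? If $H$ is affine near the origin on the line spanned by an integer vector $k$, then small waves $g(k\cdot x-ct)$ travel forever. So it is necessary that
\begin{equation}\label{P}\tag{P}
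\hbox{for no $k\in\Z^d\setminus\{0\}$ is the map $s\mapsto H(sk)$ affine near $s=0$.}
\end{equation}
For scalar conservation laws, the analogous condition characterizes decay in all dimensions \cite{Pa1}. Panov proved that \eqref{P} is sufficient for \eqref{intro eq} when $d=1$ \cite{Pa2} and when $H$ is convex \cite{Pa3}. These works leave open the case of a non--convex Hamiltonian in dimension $d\geqslant 2$, where the Hopf--Lax formula is lost and $Du$ no longer solves a scalar conservation law.\smallskip

The general theory of large time behavior does not fill this gap. The theorems of Fathi \cite{Fa} and of Namah and Roquejoffre \cite{NR} concern convex Hamiltonians. Barles and Souganidis \cite{BS}, and later Barles, Ishii and Mitake \cite{BIM}, replaced convexity by inequalities between $H$ and its dilations. When these hold, one obtains convergence to a stationary solution, but it remains to decide whether that solution is constant. The same question arises for stochastic equations: in the convergence theorem of Gassiat, Gess, Lions and Souganidis \cite{GGLS}, deterministic decay is a hypothesis.\smallskip

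The aim of this paper is to show that \eqref{P} is not the right criterion, and to find what replaces it. Our main result, Theorem \ref{main}, gives decay under a condition on the Hessian $Q$ of $H$ at the origin, whatever its signature. The condition holds for almost every $Q$. For $d\leqslant 3$ it says only that $Q$ does not vanish at a nonzero integer vector, and this cannot be improved. The theorem also covers Hamiltonians depending on $x$ that have a quasi--periodic invariant graph. Theorem \ref{steep} deals with resonant Hessians.

In the opposite direction, $H(p)=p_1^2-2p_2^2$ is decaying while its square is not, although both satisfy \eqref{P}. The obstruction is a localized wave. Theorem \ref{traps} describes it, and gives a necessary and sufficient condition for decay for all real analytic Hamiltonians in dimension two.\smallskip

The method comes from the work of Davini and Zavidovique \cite{DZ} on multi--time equations. They consider two commuting Hamiltonians, one convex and one concave. One semigroup produces semi--concave functions and the other semi--convex ones. If the two outputs agree, they are $C^{1,1}$ and follow the characteristics for all times, and such solutions are rigid. Now any $H(p)$ is in involution with both $|p|^2/2$ and $-|p|^2/2$. We apply these two semigroups, and slide the resulting functions until they touch. They agree only on a contact set, but the same mechanism operates there: the contact set is a union of complete characteristics. On the torus, this forces a resonance.\smallskip

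Section 1 collects the preliminary material. Section 2 contains the decay theorems, and Section 3 the solutions that do not decay. A result on limit sets is proved in the Appendix.

\section{Preliminaries}

A linear subspace of $\R^d$ is {\em rational} if it is spanned by integer vectors. We recall Kronecker's theorem: the closure in $\T^d$ of a linear subspace $E$ is a subtorus, whose tangent space is the orthogonal of $E^\perp\cap\Z^d$. For $e\in\R^d$, we denote by $T_e$ the closure of $\R e$ and we set
$$
V_e:=\operatorname{span}\{k\in\Z^d\,:\,k\cdot e=0\},
$$
so that the tangent space of $T_e$ is $V_e^\perp$. Functions and subsets of $\T^d$ are identified with their periodic lifts.

\subsection{Viscosity solutions}
By a {\em Hamiltonian} we mean a continuous function $H(x,p)$ on $\T^d\times\R^d$ that is either independent of $x$ or coercive in $p$. In both cases the comparison principle holds for $\partial_tu+H(x,Du)=0$, and each $u_0\in C(\T^d)$ gives rise to a unique viscosity solution $S^t_Hu_0$, see \cite{CL,Ba} and \cite[Theorem 1.1]{DZ}. The maps $S_H^t$ preserve order and do not increase the uniform distance. The family $(S^t_Hu_0)_{t\geqslant0}$ is equicontinuous. This follows from translation invariance in the first case, and in the second from the Lipschitz estimate for Lipschitz data and density. The word {\em decaying} keeps the meaning given above.

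When $H$ is independent of $x$ and differentiable at $0$, we set
$$
G(p):=H(p)-H(0)-DH(0)\cdot p .
$$
Since $S^t_Gu_0(x)=S^t_Hu_0\big(x+tDH(0)\big)+tH(0)$, the Hamiltonians $H$ and $G$ are decaying together. Solutions of
\begin{equation}\label{stat}
G(Dv)=0\qquad\hbox{in $\T^d$}
\end{equation}
are the profiles of travelling waves of \eqref{intro eq} with velocity $DH(0)$. Note that $v$ solves \eqref{stat} if and only if $-v$ solves the same equation for $-G(-p)$.

A function $a$ is {\em semi--convex} if $a+C|x|^2$ is convex for some $C$, and $b$ is {\em semi--concave} if $-b$ is semi--convex. We will use two standard facts, see \cite{CS}.

\begin{lm}\label{touch}
Let $a$ be semi--convex and $b$ be semi--concave.
\begin{itemize}
\item[(i)] At a maximum point of $a-b$, both functions are differentiable and $Da=Db$.
\item[(ii)] The gradient of $a$ is continuous on the set where it exists.
\end{itemize}
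\end{lm}

\subsection{Normals to closed sets}
Let $K\subset\T^d$ be closed and nonempty. We write $\nu\in N(K)$ if there is $\psi\in C^\infty(\T^d)$ whose restriction to $K$ attains its maximum at a single point $y$, with $D\psi(y)=\nu$. By a cut--off, a strict local maximum is enough. In particular, if $y$ is a point of $K$ nearest to $z\in\R^d$, then $z-y\in N(K)$. The next lemma is Bony's invariance principle \cite{Bo} on the torus.

\begin{lm}\label{bony}
If $e\cdot\nu\leqslant0$ for every $\nu\in N(K)$, then $K+T_e=K$.
\end{lm}

\begin{proof}
Let $x\in K$ and $f(t):=\dist(x+te,K)^2$. If $y\in K$ is nearest to $x+te$ and $\nu:=x+te-y$, then
$$
f(t+s)\leqslant|\nu+se|^2\leqslant f(t)+s^2|e|^2\qquad\hbox{for $s\geqslant0$.}
$$
So $f$ is non--increasing, and it vanishes for $t\geqslant0$. To conclude, note that $\{te:t\geqslant0\}$ is dense in $T_e$.
\end{proof}

\subsection{Limit sets}
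When decay fails, the maximum and the minimum of a limit solution are attained on two sets that move rigidly. The following statement is proved in the Appendix.

\begin{pr}\label{limit}
Let $H$ be a Hamiltonian that is not decaying, with $H(x,p)=\omega\cdot p+o(|p|)$ as $p\to0$, uniformly in $x$. Set $\Sigma^t(v,\theta):=(S^t_Hv,\theta+t\omega)$. There are a nonempty compact set $\Omega\subset C(\T^d)\times\T^d$, numbers $m<M$ and disjoint nonempty closed sets $K,K'\subset\T^d$ such that $\Sigma^t\Omega=\Omega$ for all $t\geqslant0$ and, for every $(v,\theta)\in\Omega$,
$$
m\leqslant v\leqslant M,\qquad\{v=M\}=K+\theta,\qquad\{v=m\}=K'+\theta.
$$
\end{pr}

\begin{co}\label{waves}
Let $H$ be independent of $x$ and differentiable at $0$. Then $H$ is decaying if and only if every continuous viscosity solution of \eqref{stat} is constant.
\end{co}

\begin{proof}
A non--constant solution of \eqref{stat} obviously prevents decay. Conversely, assume that $G$ is not decaying and apply Proposition \ref{limit} to $G$, with $\omega=0$. Define the continuous functions
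$$
a(x):=\max_{(v,\theta)\in\Omega}v(x+\theta),\qquad b(x):=\min_{(v,\theta)\in\Omega}v(x+\theta).
$$
As $\Sigma^t\Omega=\Omega$, the function $a$ is a supremum of solutions of the evolutionary equation and does not depend on $t$. It is therefore a subsolution of \eqref{stat}. Likewise $b$ is a supersolution. Moreover $\{a=M\}=K$, and $b=M$ on $K$, $b=m$ on $K'$.

For $\e>0$, consider the subsolution $a':=\max\{a-M+\e,0\}$ and the supersolution $b':=\min\{b-m,\e\}$. If $\e$ is small, then $b'=\e$ wherever $a'>0$, so $a'\leqslant b'$. Hence $S^t_Ga'$ increases with $t$ and stays below $b'$. Its uniform limit solves \eqref{stat}, and equals $\e$ on $K$ and $0$ on $K'$.
\end{proof}

\section{Decay without convexity}

We consider the following conditions on a quadratic form $Q$ on $\R^d$:
\begin{itemize}
\item[(Q1)] $Q(k)\neq0$ for every $k\in\Z^d\setminus\{0\}$;
\item[(Q2)] there is no proper rational subspace on which $Q$ is both degenerate and indefinite.
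\end{itemize}

\begin{Th}\label{main}
Let $Q$ satisfy {\rm(Q1)} and {\rm(Q2)}. A Hamiltonian $H$ is decaying in each of the following cases.
\begin{itemize}
\item[(a)] $H$ is independent of $x$, and $H(p)=H(0)+\omega\cdot p+Q(p)+o(|p|^2)$ as $p\to0$, for some $\omega\in\R^d$.
\item[(b)] $H$ is coercive, and $H(x,p)=\omega\cdot p+Q_x(p)+o(|p|^2)$ as $p\to 0$, uniformly in $x$. Here $\omega$ has rationally independent components, and $(Q_x)$ is a continuous family of quadratic forms with $\int_{\T^d}Q_x\,dx=Q$.
\end{itemize}
\end{Th}

\begin{rem}
Condition (Q1) is necessary when $H=Q$, since it is then \eqref{P}. Both conditions hold if $Q$ is non--degenerate on every rational subspace, hence for almost every $Q$.

Condition (Q2) is automatic if $Q$ is semi--definite. It is also automatic if $d\leqslant3$, because a degenerate indefinite form needs three variables. If $Q$ has rational coefficients, (Q2) follows from (Q1), because its kernel on a rational subspace is rational. In these three cases (Q1) is thus the exact condition on the Hessian. For instance, $p_1^2-2p_2^2$ and $p_1^2+p_2^2-3p_3^2$ are decaying, and remain so after any continuous perturbation of order $o(|p|^2)$.
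\end{rem}

\begin{rem}
Case (b) applies to KAM tori. Let $H$ be smooth and coercive, and let $w$ be a smooth solution of $H(x,Dw)=c$. Suppose that the vector field $\partial_pH(x,Dw)$ is smoothly conjugate to a constant field $\omega$ with rationally independent components. Subtracting $w-ct$ and changing coordinates puts $H$ in the form (b), with $Q$ the torsion of the torus. If $Q$ satisfies (Q1)--(Q2), then $S^t_Hu_0+ct-w$ converges to a constant for every $u_0$, however large.
\end{rem}

When the Hessian is resonant, higher order terms matter. For a function $F$ on $\R^d$, we call $p$ a {\em resonant zero} of $F$ if $F$ is $C^1$ near $p$, $F(p)=0$, and $p$ is a critical point of the restriction of $F$ to some rational subspace containing $p$.

\begin{Th}\label{steep}
Let $H$ be independent of $x$ and of class $C^1$ near $0$. Assume that the resonant zeros of $G$ in some neighborhood of $0$ form a set of zero one--dimensional Hausdorff measure. Then $H$ is dec\-ay\-ing.
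\end{Th}

The hypothesis holds if the restriction of $G$ to each rational subspace has only countably many critical points. It is a weak form of Nekhoroshev's steepness, see \cite{Ni}. As an example, $Q(p)+|p|^4$ is decaying for {\em every} quadratic form $Q$. Indeed a resonant zero satisfies $G(p)=p\cdot DG(p)=0$, which here forces $p=0$.\smallskip

Both theorems rest on the following lemma.

\begin{lm}\label{contact}
Let $F:\R^d\to\R$. Let $a$ be semi--convex and $b$ semi--concave on $\T^d$, with $F(Da)\leqslant0$ and $F(Db)\geqslant0$ wherever these gradients exist. Define the semi--convex function
$$
W(\xi):=\max_{y\in\T^d}\big\{a(y+\xi)-b(y)\big\}.
$$
Assume that $W$ is differentiable at $\xi$ and that $F$ is $C^1$ near $p:=DW(\xi)$. Let $C$ be the set of points $y$ realizing the maximum, and $e:=DF(p)$. Then
\begin{itemize}
\item[(i)] $Da(y+\xi)=Db(y)=p$ for every $y\in C$, and $F(p)=0$;
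\item[(ii)] $C+T_e=C$;
\item[(iii)] $p\in V_e$. In particular, $p$ is a resonant zero of $F$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Let $y\in C$. By Lemma \ref{touch}, the gradients $Da(y+\xi)$ and $Db(y)$ exist and coincide. The function $a(y+\cdot)-b(y)$ touches $W$ from below at $\xi$, so their common value is $p$. Hence $0\leqslant F(p)\leqslant0$.\smallskip

(ii) Let $\nu\in N(C)$, and let $\psi$ and $y_0\in C$ be as in the definition of $N(C)$. For $\delta>0$, let $y_\delta$ be a maximum point of
$$
y\mapsto a(y+\xi)-b(y)+\delta\psi(y).
$$
Comparing with $y_0$ gives $\psi(y_\delta)\geqslant\psi(y_0)$, and shows that every limit point of $y_\delta$ as $\delta\to0$ lies in $C$. Hence $y_\delta\to y_0$. By Lemma \ref{touch}, the gradient $q_\delta:=Da(y_\delta+\xi)$ exists, $Db(y_\delta)=q_\delta+\delta D\psi(y_\delta)$, and $q_\delta\to p$. Therefore
$$
0\leqslant\frac{F\big(q_\delta+\delta D\psi(y_\delta)\big)-F(q_\delta)}{\delta}\ \underset{\delta\to0}{\longrightarrow}\ e\cdot\nu .
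$$
We conclude by Lemma \ref{bony}, applied to $-e$.\smallskip

(iii) Let $y\in C$ and $\eta\in V_e^\perp$. By (ii), the whole line $y+\R\eta$ lies in $C$. By (i), $b(y+s\eta)=b(y)+s\,p\cdot\eta$ for all $s\in\R$. As $b$ is bounded, $p\cdot\eta=0$. Thus $p\in V_e$, while $DF(p)=e$ is orthogonal to $V_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steep}]
Suppose that $H$ is not decaying. By Corollary \ref{waves}, equation \eqref{stat} has a non--constant solution $v$. Let $K$ and $K'$ be its sets of maximum and minimum points. We apply to $v$ the semigroups of $-|p|^2/2$ and $|p|^2/2$ at time one, as in \cite{LL}:
$$
a(x):=\max_{h\in\R^d}\Big\{v(x+h)-\frac{|h|^2}2\Big\},\qquad b(x):=\min_{h\in\R^d}\Big\{v(x+h)+\frac{|h|^2}2\Big\}.
$$
Since \eqref{stat} is invariant under translations, $a$ is a semi--convex subsolution and $b$ is a semi--concave supersolution. So Lemma \ref{contact} applies with $F=G$. The maximum set of $a$ is $K$ and the minimum set of $b$ is $K'$. Hence the maximum set of $W$ is $Z:=K-K'$, and $0\notin Z$.

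As $W+|\xi|^2/2$ is convex, we have $|DW|^2\leqslant2(\max W-W)$ wherever $DW$ exists. Thus $DW$ is small near $Z$. By Lemma \ref{contact} and the hypothesis, there are an open set $O\supset Z$ and a set $R\subset\R^d$ of zero length such that $DW\in R$ almost everywhere in $O$.

We claim that $W$ is convex on every ball $B\subset O$. Fix a unit vector $\eta$. The set $X:=\{p\cdot\eta:p\in R\}$ is Lebesgue negligible. For almost every chord of $B$ parallel to $\eta$, the restriction $f$ of $W$ to it satisfies $f'\in X$ almost everywhere. The derivative of a function of one variable vanishes almost everywhere on the preimage of a negligible set \cite{SV}, so $f''=0$ almost everywhere. The singular part of the measure $f''$ is non--negative, by semi--convexity. Hence $f$ is convex, and the claim follows by continuity.

A convex function with an interior maximum is constant. So $Z$ is open. It is also closed and nonempty, hence $Z=\T^d$, contradicting $0\notin Z$.
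\end{proof}

Theorem \ref{main} will be reduced to an intersection property.

\begin{pr}\label{intersect}
Let $Q$ satisfy {\rm(Q1)} and {\rm(Q2)}. Let $K,K'\subset\T^d$ be closed and nonempty, with $Q\leqslant0$ on $N(K)$ and $Q\geqslant0$ on $N(K')$. Then $K\cap K'\neq\emptyset$.
\end{pr}

\begin{proof}
We first note a consequence of (Q1) and Kronecker's theorem:
\begin{equation}\label{dense}
\hbox{if $Q$ vanishes on a subspace $E$, then $E^\perp$ is dense in $\T^d$.}
\end{equation}
Suppose that $K\cap K'=\emptyset$, and set
$$
a:=-\tfrac12\dist(\cdot,K)^2,\qquad b:=\tfrac12\dist(\cdot,K')^2 .
$$
Then $a$ is semi--convex and $b$ is semi--concave. If $a$ is differentiable at $x$, the point of $K$ nearest to $x$ is $x+Da(x)$, so $-Da(x)\in N(K)$. If $b$ is differentiable at $x$, the point of $K'$ nearest to $x$ is $x-Db(x)$, so $Db(x)\in N(K')$. Hence Lemma \ref{contact} applies with $F=Q$. The function $W$ is not constant, because $W(0)<0=\max W$.

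If $DW$ belonged to the kernel $E$ of $Q$ almost everywhere, then $W$ would be invariant under $E^\perp$, hence constant by \eqref{dense}. So there is $\xi$ such that $p:=DW(\xi)$ exists and $e:=DQ(p)\neq0$. The rational subspace $V:=V_e$ is then proper. By Lemma \ref{contact}, it contains the nonzero vector $p$, and $DQ(p)$ is orthogonal to $V$. Thus $Q|_V$ is degenerate, and by (Q2) it is semi--definite.

Pick $y\in C$. By parts (i) and (ii) of Lemma \ref{contact},
$$
y+\xi+p+T_e\subset K\qquad\hbox{and}\qquad y-p+T_e\subset K'.
$$
So both sets contain a translate of $T_e$. Exchanging $K$ with $K'$ and $Q$ with $-Q$ if needed, we may assume $Q\geqslant0$ on $V$.

Consider the closed set $L:=K+T_e$. It does not meet the translate of $T_e$ contained in $K'$, so $L\neq\T^d$. Let $\nu\in N(L)$. Since $L$ is a union of translates of $K$, we have $\nu\in N(K)$, whence $Q(\nu)\leqslant0$. Since $L$ is invariant under $T_e$, we have $\nu\in V$. Therefore $\nu$ lies in the subspace $E':=\{q\in V:Q(q)=0\}$. By Lemma \ref{bony}, $L$ is invariant under $(E')^\perp$. By \eqref{dense}, $L=\T^d$, a contradiction.
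\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), we subtract $H(0)$ from $H$ and set $Q_x:=Q$. Suppose that $H$ is not decaying, and take $\Omega,M,K,K'$ from Proposition \ref{limit}. By Proposition \ref{intersect}, it suffices to show that $Q\leqslant0$ on $N(K)$ and $Q\geqslant0$ on $N(K')$. We use a perturbed test function, as in \cite{Ev}.

Let $\nu\in N(K)$, with associated $\psi$ and $y_0\in K$, and let $\kappa>0$. There is $\chi\in C^\infty(\T^d)$ such that
\begin{equation}\label{cohom}
\big|Q_x(\nu)-Q(\nu)-\omega\cdot D\chi(x)\big|\leqslant\kappa\qquad\hbox{for every $x\in\T^d$.}
\end{equation}
In case (a), take $\chi=0$. In case (b), approximate $Q_x(\nu)-Q(\nu)$ by a trigonometric polynomial with zero mean, and use that $k\cdot\omega\neq0$ for $k\in\Z^d\setminus\{0\}$.

For $\delta>0$, let $(v_\delta,\theta_\delta,x_\delta)$ be a maximum point on $\Omega\times\T^d$ of
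$$
(v,\theta,x)\mapsto v(x)+\delta\psi(x-\theta)+\delta^2\chi(x),
$$
and set $y_\delta:=x_\delta-\theta_\delta$. Comparing with a point where $x-\theta=y_0$, we get $v_\delta(x_\delta)\to M$ and $\psi(y_\delta)\geqslant\psi(y_0)-O(\delta)$. By compactness of $\Omega$, every limit point of $y_\delta$ lies in $K$. Hence $y_\delta\to y_0$.

Since $\Sigma^1\Omega=\Omega$, there is a solution $u$ on $(-1,+\infty)\times\T^d$ with $u(0,\cdot)=v_\delta$ and $\big(u(t,\cdot),\theta_\delta+t\omega\big)\in\Omega$ for all $t>-1$. If
$$
\varphi(t,x):=-\delta\psi(x-\theta_\delta-t\omega)-\delta^2\chi(x),
$$
then $u-\varphi$ has a maximum at $(0,x_\delta)$. In the subsolution inequality, the terms of order $\delta$ cancel, and we find
$$
0\geqslant\partial_t\varphi(0,x_\delta)+H\big(x_\delta,D\varphi(0,x_\delta)\big)=\delta^2\big(Q_{x_\delta}(\nu)-\omega\cdot D\chi(x_\delta)\big)+o(\delta^2).
$$
By \eqref{cohom}, $Q(\nu)\leqslant\kappa$. As $\kappa$ is arbitrary, $Q(\nu)\leqslant0$.

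For $\nu\in N(K')$, we minimize $v(x)-\delta\psi(x-\theta)+\delta^2\chi(x)$ instead. The supersolution inequality gives $Q(\nu)\geqslant0$ in the same way.
\end{proof}

These results supply the hypothesis needed in \cite{GGLS}.

\begin{co}
Let $H_1,\dots,H_r$ be differences of convex functions on $\R^d$ that vanish at $0$, and let $B$ be an $r$--dimensional Brownian motion. Assume that $H_1$ satisfies the hypotheses of Theorem \ref{main}{\rm(a)} or of Theorem \ref{steep}. Then, almost surely, a continuous pathwise solution of $du=\sum_iH_i(Du)\circ dB^i$ on $\T^d$ converges uniformly to a constant as $t\to+\infty$.
\end{co}

\begin{proof}
By \cite[Theorem 2.1]{GGLS}, the conclusion holds provided that all the solutions of $\partial_tu=H_1(Du)$ converge to constants. This is the case, since our hypotheses are unchanged when $H_1$ is replaced by $-H_1$.
\end{proof}

\section{Solutions that do not decay}

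In this section $H$ is independent of $x$ and real analytic near $0$. A unit vector is a {\em tangent direction} of a set $A\subset\R^d$ if it is the limit of $p_n/|p_n|$ for some sequence $p_n\to0$ in $A\setminus\{0\}$. We call a rational subspace $V\neq\{0\}$ a {\em trap} if
\begin{itemize}
\item[(T1)] either $G\geqslant0$ or $G\leqslant0$ on a neighborhood of $0$ in $V$;
\item[(T2)] no closed half--space of $V$ with $0$ on its boundary contains all the tangent directions of $\{G=0\}\cap V$.
\end{itemize}
By analyticity, a line is a trap exactly when $G$ vanishes on it near $0$. So \eqref{P} says that there is no trap of dimension one.

\begin{Th}\label{traps}
If there is a trap, then $H$ is not decaying. The converse holds if $d=2$. It holds in every dimension if $G$ does not change sign near $0$.
\end{Th}

\begin{proof}
{\em Step 1: a trap carries a wave.} Let $V$ be a trap. Replacing $G$ by $-G(-p)$ if needed, we may assume that $G(p)\geqslant0$ for $p\in V$ with $|p|\leqslant r$, for some $r>0$. By (T2) and compactness, there are tangent directions $\tau_1,\dots,\tau_n$ of $\{G=0\}\cap V$ and $\rho>0$ such that
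$$
\max_i\ \tau_i\cdot x\geqslant1\qquad\hbox{for every $x\in V$ with $|x|\geqslant\rho/2$.}
$$

Fix $i$. Apply the curve selection lemma \cite{Lo} to the semi--analytic set $\{(s,\vartheta)\in\R\times V:s>0,\ |\vartheta|=1,\ G(s\vartheta)=0\}$ at the point $(0,\tau_i)$. It gives an arc
$$
\gamma(s)=s\,\vartheta(s^{1/j})\in\{G=0\}\cap V,\qquad0\leqslant s\leqslant\sigma,
$$
where $j\geqslant1$ is an integer, $0<\sigma\leqslant r$, and $\vartheta$ is an analytic curve of unit vectors with $\vartheta(0)=\tau_i$. Thus $\gamma$ is $C^1$, $\gamma'(0)=\tau_i$, and $\gamma''$ is integrable. Define $\ell$ by $\ell(0)=0$ and $\ell'(s)=1-s-\rho\int_0^s|\gamma''|$, and set
$$
v_i(x):=\min_{0\leqslant s\leqslant\sigma}\big\{\gamma(s)\cdot x-\ell(s)\big\},\qquad x\in V,\ |x|<\rho .
$$
The expression in braces has second derivative at least $1$ in $s$, so the minimizer is unique. Hence $v_i$ is $C^1$ and $Dv_i$ takes its values on the arc. In particular $G(Dv_i)=0$ and $|Dv_i|\leqslant r$. The expression vanishes at $s=0$, where its derivative is $\tau_i\cdot x-1$. Hence $v_i\leqslant0$, $v_i(0)<0$, and $v_i(x)=0$ whenever $\tau_i\cdot x\geqslant1$.

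The function $w:=\max_iv_i$ vanishes for $\rho/2\leqslant|x|<\rho$. We extend it by $0$ to $V$, and note that $w(0)<0$. It is a subsolution of $G(Dw)=0$ in $V$, being locally a maximum of classical solutions. It is a supersolution because it is $r$--Lipschitz and $G\geqslant0$ on the ball of radius $r$ in $V$.

Let $\pi$ be the orthogonal projection onto $V$. As $V$ is rational, $\Lambda:=\pi(\Z^d)$ is a lattice in $V$. For small $\lambda>0$, the terms of
$$
v(x):=\sum_{z\in\Lambda}\lambda\,w\Big(\frac{\pi x-z}{\lambda}\Big)
$$
have disjoint supports. Then $v$ is a non--constant solution of \eqref{stat}, and $H$ is not decaying.\smallskip

In the next two steps we assume that $H$ is not decaying. Corollary \ref{waves} gives a non--constant solution $v$ of \eqref{stat}. Let $K$ and $K'$ be its sets of maximum and minimum points.\smallskip

{\em Step 2: $G$ does not change sign near $0$.} We may assume $G\geqslant0$ near $0$. Set $E:=\{e:K+\R e=K\}$. This is the tangent space of the closed subgroup of translations preserving $K$, so it is a rational subspace. It is proper, because $K\neq\T^d$. Let $V:=E^\perp$. Then $N(K)\subset V$. By Lemma \ref{bony}, there is no nonzero $e\in V$ with $e\cdot\nu\leqslant0$ for all $\nu\in N(K)$.

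The function $a(x):=\max_{e\in E}v(x+e)$ is a subsolution of \eqref{stat}. It is invariant under $E$, and its maximum set is $K$. Let $\nu\in N(K)\setminus\{0\}$, with associated $\psi$ and $y_0$. As in Lemma \ref{contact}, the maximum points $y_\delta$ of $a+\delta\psi$ converge to $y_0$. The vector $p_\delta:=-\delta D\psi(y_\delta)$ is a supergradient of $a$, so $p_\delta\in V$ and $G(p_\delta)\leqslant0$. For small $\delta$ this means $G(p_\delta)=0$. Hence $-\nu/|\nu|$ is a tangent direction of $\{G=0\}\cap V$, and $V$ is a trap.\smallskip

{\em Step 3: $d=2$ and $G$ changes sign in every neighborhood of $0$.} Take disjoint compact neighborhoods of $K$ and $K'$ with smooth boundary. Let $A$ and $A'$ be connected components of them that meet $K$ and $K'$ respectively. Let $\Gamma,\Gamma'\subset\Z^2$ be the groups of homology classes of loops in $A$ and in $A'$.

If $p$ is orthogonal to $\Gamma$, then $p\cdot x$ has a single--valued branch on $A$. Since $v<\max v$ on $\partial A$, the function $v-p\cdot x$ has an interior maximum in $A$ when $p$ is small. Thus $G\leqslant0$ on $\Gamma^\perp$ near $0$. Similarly, $G\geqslant0$ on $(\Gamma')^\perp$ near $0$.

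As $G$ changes sign, neither $\Gamma$ nor $\Gamma'$ is trivial. Disjoint loops have zero intersection number, so $\Gamma$ and $\Gamma'$ span the same rational line. On the orthogonal line, $G$ vanishes near $0$. That line is a trap.
\end{proof}

We finish with two examples.

\begin{co}\label{examples}
Condition \eqref{P} does not imply decay. There is even a coercive polynomial $H$ on $\R^2$ which is affine on no segment and is not decaying.
\end{co}

\begin{proof}
The Hamiltonian $H(p)=(p_1^2-2p_2^2)^2$ satisfies \eqref{P}, since $\sqrt2$ is irrational. Consider the periodic function given on $[-\frac12,\frac12]^2$ by
$$
v(x)=\min\big\{\sqrt2\,|x_1|+|x_2|,\ \tfrac14\big\}.
$$
It is the maximum of the four functions $\min\{\pm\sqrt2\,x_1\pm x_2,\frac14\}$. Their supergradients lie on the segments from $0$ to $(\pm\sqrt2,\pm1)$, where $H=0$. So $v$ is a stationary subsolution. It is a supersolution because $H\geqslant0$.

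For the second assertion, take $H(p)=(|p|^2-2p_1)^2(|p|^2-2p_2)^2$. It is coercive and has degree eight on every line. Here $G=H\geqslant0$, and the zero set consists of two circles crossing orthogonally at $0$. Thus $\R^2$ is a trap.
\end{proof}

The second example marks a further difference with scalar conservation laws, for which nonlinearity yields compactness \cite{LPT}. If $v$ is a non--constant Lipschitz stationary solution, the solutions $v(nx)/n$ tend to $0$ uniformly, but their gradients have no subsequence converging in $L^1$.

Two questions are not answered here. We do not know whether (Q2) can be dropped from Theorem \ref{main} when $d\geqslant4$. Also, when $d\geqslant3$, $G$ changes sign and none of the three theorems applies, we have only the implicit criterion of Corollary \ref{waves}.

\appendix
\section{}

We prove Proposition \ref{limit}. The minimality of limit sets used in Step 1 is a classical property of contraction semigroups \cite{DS}.\smallskip

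\noindent{\em Step 1.} Since $H(x,0)=0$, constants are solutions. Let $u_0$ be a datum whose oscillation does not tend to $0$. Then $\max S^t_Hu_0$ decreases to a limit $M$, and $\min S^t_Hu_0$ increases to a limit $m<M$. The orbit $z(t):=\Sigma^t(u_0,0)$ is relatively compact in $C(\T^d)\times\T^d$. Let $\Omega$ be the set of its limit points as $t\to+\infty$. It is compact and nonempty, $\Sigma^t\Omega=\Omega$ for all $t\geqslant0$, and every $(v,\theta)\in\Omega$ satisfies $\max v=M$ and $\min v=m$.

Every forward orbit in $\Omega$ is dense in $\Omega$. Indeed, given $z,z'\in\Omega$, choose $t_n\leqslant s_n$ with $z(t_n)\to z$ and $z(s_n)\to z'$. As the maps $\Sigma^t$ do not increase distances, $\Sigma^{s_n-t_n}z\to z'$.\smallskip

\noindent{\em Step 2.} For $z=(v,\theta)\in\Omega$, set $K(z):=\{y:v(y+\theta)=M\}$. We claim that
\begin{equation}\label{monotone}
K(\Sigma^tz)\subset K(z)\qquad\hbox{for every $t\geqslant0$.}
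\end{equation}
Let $y\notin K(z)$. Take a smooth function $\psi\geqslant0$ with $\psi(y)=1$, whose support does not meet $K(z)$. For small $\delta>0$ we have $v\leqslant M-\delta\psi(\cdot-\theta)$. Set
$$
\eta(\delta):=\max\big\{|H(x,p)-\omega\cdot p|\,:\,x\in\T^d,\ |p|\leqslant\delta\|D\psi\|_\infty\big\}=o(\delta).
$$
Then $M-\delta\psi(x-\theta-t\omega)+t\eta(\delta)$ is a classical supersolution. By comparison,
$$
S^t_Hv(y+\theta+t\omega)\leqslant M-\delta+t\eta(\delta).
$$
For fixed $t$, the right--hand side is less than $M$ when $\delta$ is small. This proves \eqref{monotone}.\smallskip

\noindent{\em Step 3.} Let $z\in\Omega$ and $y\in K(z)$. The set $\Omega_y:=\{z'\in\Omega:y\in K(z')\}$ is closed. Choose $z_n\in\Omega$ with $z_0=z$ and $\Sigma^1z_{n+1}=z_n$. By \eqref{monotone}, $\Sigma^tz_n\in\Omega_y$ whenever $0\leqslant t\leqslant n$. So if $z_*$ is a limit point of $(z_n)$, the whole forward orbit of $z_*$ lies in $\Omega_y$. By Step 1, $\Omega_y=\Omega$.

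Hence $K(z)$ is a nonempty closed set $K$ that does not depend on $z$. The same argument with subsolutions gives the set $K'$ of minimum points. They are disjoint because $m<M$.\qed

\end{document}
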